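\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\fs{\mathfrak{s}}
\def\fL{\mathfrak{L}}
\def\dbar{\overline{\partial}}
\def\wt{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Tev}{{\mathsf{Tev}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Varieties with bounded geometric Tevelev degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

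\begin{abstract}
The geometric Tevelev degrees of a smooth projective variety $X$ count maps from a fixed general pointed curve that send the marked points to general points of $X$. As the degree of the map increases, these numbers stay bounded for projective spaces and quadrics, but grow exponentially for other hypersurfaces of low degree. We show that, for any $X$ and any curve class with non-zero genus 0 count, one of these two behaviors occurs along the multiples of the class, the same one in every genus. The counts are bounded if and only if, near the curves being counted, $X$ is an iterated bundle of Hermitian symmetric spaces whose relative tangent bundles all have the same slope. In particular, bounded Tevelev degrees characterize the Hermitian symmetric spaces among varieties of Picard rank 1 with stable tangent bundle and a non-zero genus 0 count. We do not assume that $X$ is Fano or that its Gromov-Witten invariants are enumerative.
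\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tevelev degrees}
Let $X$ be a smooth complex projective variety of dimension $r$, and let $\beta\in H_2(X,\bZ)$. Fix a general pointed curve $(C,p_1,\ldots,p_n)$ of genus $g$ and general points $x_1,\ldots,x_n\in X$, and suppose that
\begin{equation}\label{dims}
\int_\beta c_1(T_X)=r(n+g-1).
\end{equation}
If $n\ge g+1$, then only finitely many maps $f:C\to X$ of class $\beta$ satisfy $f(p_i)=x_i$ for all $i$, and they are transverse \cite[Propositions 13 and 14]{lp}. Their number is the \textbf{geometric Tevelev degree} $\Tev^X_{g,\beta,n}$.

We are interested in the behavior of these numbers in large degree. Assume that $\int_\beta c_1(T_X)=rm$ for an integer $m\ge2$. For $k\ge1$ with $km\ge 2g$, write
\begin{equation*}
T_g(k)=\Tev^X_{g,\,k\beta,\,km+1-g}.
\end{equation*}
We call a map $f:\bP^1\to X$ \emph{balanced of slope $m$} if $f^{*}T_X\cong\cO(m)^{\oplus r}$. (Such maps are often called perfectly balanced.) We have $T_0(1)\neq0$ exactly when some map of class $\beta$ is balanced. See \cite{ran,mio} for the existence of such curves on hypersurfaces.

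\subsection{Calculations in large degree}

The subject takes its name from Tevelev's count of $2^g$ maps to $\bP^1$ \cite{tev}. For $\bP^r$, the answer is $(r+1)^g$ in all sufficiently large degrees \cite{cps,fl}. A striking feature of these formulas is that the degree does not appear in them.

Buch-Pandharipande found similar behavior for all \emph{cominuscule} varieties, that is, irreducible Hermitian symmetric spaces of compact type. These are the ordinary, Lagrangian and maximal orthogonal Grassmannians, the quadrics of dimension at least 3, and two exceptional varieties.

\begin{thm}\cite{bp,lp}\label{comin_thm}
If $X$ is cominuscule, then for fixed $g$ and large $n$, the number $\Tev^X_{g,\beta,n}$ is periodic in $n$. In genus $0$, it is always $0$ or $1$, and it is $1$ for infinitely many $n$.
\end{thm}

The reason is that the point class has finite order in quantum cohomology \cite{cmp}. Hypersurfaces of degree at least 3 behave differently.

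\begin{thm}\cite{bp,lp,lian}
Let $X_e\subset\bP^{r+1}$ be a smooth hypersurface of degree $e\ge3$, with $r>(e+1)(e-2)$. For all sufficiently large degrees $d$ satisfying \eqref{dims},
\begin{equation*}
\Tev^{X_e}_{g,d,n}=((e-1)!)^{n}\cdot(r+2-e)^g\cdot e^{(d-n)e-g+1}.
\end{equation*}
\end{thm}

Both behaviors can occur on one variety. On the blow-up of $\bP^r$ at a point, consider curves of degree $d$ meeting the exceptional divisor $j$ times, where $d\ge(2r-1)j$. Cela-Lian \cite{cl} show that the genus 0 count is $\binom{n-d-1}{j}$. This is 1 on the two rays $j=0$ and $d=(2r-1)j$, and it grows exponentially along each ray between them.

These calculations rest either on explicit coordinates or on a comparison with Gromov-Witten theory. Neither is available in general. The virtual counts can fail to be enumerative in arbitrarily large degree, even on Fano hypersurfaces \cite{bllrst}.

\subsection{Classification of the bounded case}

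In this paper, we determine when the counts are bounded, for arbitrary $X$. By a \emph{cominuscule bundle} we mean a smooth proper morphism whose fibers are cominuscule varieties.

\begin{defn}\label{tower_def}
The pair $(X,\beta)$ is a \textbf{cominuscule tower} if there exist a Zariski open subset $U\subset X$, morphisms
\begin{equation*}
U=U_l\to U_{l-1}\to\cdots\to U_0=\operatorname{Spec}\bC,
\end{equation*}
and a map $f:\bP^1\to U$ of class $\beta$, such that for $i=1,\ldots,l$:
\begin{enumerate}
\item $U_i$ is an open subset of a cominuscule bundle over $U_{i-1}$, and
\item the pullback of $T_{U_i/U_{i-1}}$ to $\bP^1$ is a direct sum of copies of $\cO(m)$.
\end{enumerate}
\end{defn}

In the example of the blow-up, the ray $j=0$ gives a tower with the single step $\bP^r$. The ray $d=(2r-1)j$ gives a tower with two steps, a $\bP^1$-bundle over $\bP^{r-1}$.

\begin{thm}\label{main_thm}
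Let $X$ be a smooth projective variety, and suppose that $T_0(1)\neq0$.
\begin{enumerate}
\item[(a)] If $(X,\beta)$ is a cominuscule tower, then $T_0(k)=1$ for all $k$, and the sequence $T_g(k)$ is bounded for each $g$.
\item[(b)] Otherwise, there exists $\Lambda>1$ such that, for each $g$, we have $T_g(k)\ge\Lambda^k$ for all sufficiently large $k$.
\end{enumerate}
\end{thm}

In particular, unbounded polynomial growth never occurs. Theorem \ref{main_thm} gives a converse to Theorem \ref{comin_thm}.

\begin{cor}\label{rank_one}
Let $X$ be a smooth projective variety of Picard rank 1 with stable tangent bundle. The following are equivalent:
\begin{enumerate}
\item $X$ is cominuscule;
\item the genus $0$ geometric Tevelev degrees of $X$ are bounded, and are not all zero;
\item for some $\beta$ with $T_0(1)\neq0$ and some $g$, the sequence $T_g(k)$ grows subexponentially.
\end{enumerate}
\end{cor}

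Among all surfaces and all curve classes, there are birationally only four bounded rays.

\begin{cor}\label{surfaces}
Let $X$ be a surface with $T_0(1)\neq0$. Then, $T_g(k)$ is bounded if and only if there is a birational map from $X$ to one of $\bP^2$, $\bP^1\times\bP^1$, $\bF_1$, $\bF_2$ which is an isomorphism near a balanced curve of class $\beta$, and takes it to a curve whose class is proportional to the anticanonical class.
\end{cor}

The closest earlier results start from additional structure. Pirio-Tr\'epreau \cite{pt} and Pirio-Russo \cite{pr} study embedded varieties that carry a curve of given degree through $n$ general points and span the largest possible linear space; Veronese varieties and varieties attached to Jordan algebras appear in their classification. Hwang-Mok \cite{hm} characterize the Hermitian symmetric spaces of higher rank as the uniruled manifolds admitting an irreducible reductive $G$-structure. In our situation, the structure has to be extracted from the numbers $T_0(k)$ alone.

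We now outline the strategy. Gluing curves shows that a single value $T_0(k)\ge2$ forces exponential growth in every genus. The main task is thus to recognize $X$ when $T_0(k)=1$ for all $k$.

In that case, fix all but one of the incidence conditions. The unique curve $f$ satisfying these conditions and $f(0)=z$ defines birational maps $\Phi_w:z\mapsto f(w)$ of $X$. Their derivatives in $w$ generate a Lie algebra $\fL$ of rational vector fields. Suppose for simplicity that $\fL$ preserves no proper distribution. By a theorem of Cartan, either $\fL$ has the local form of the symmetry algebra of an affine space or a cominuscule variety, or it is infinite-dimensional. In the latter case, if $r\ge2$, it contains elements with leading terms $u_2^2\,\partial/\partial u_1$ and $u_1\,\partial/\partial u_2$.

The key step is to exclude the infinite-dimensional case. We graft a very large number of interpolating curves onto a constant map $\bP^1\to X$. In the limit, the interpolation problem becomes a nonlinear equation $\dbar h=\Xi(t,h)$, whose right hand side can be chosen from $\fL$. For the two vector fields above, this equation reduces to a quadratic equation in one variable. Its two roots give two curves with the same incidence conditions, a contradiction (Proposition \ref{key}). Grafting many small spheres to control a $\dbar$-equation is an idea of Donaldson \cite{don} and Gournay \cite{gournay}, following Taubes. We give a self-contained version adapted to incidence conditions.

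In general, we apply this argument along a minimal invariant distribution. This yields the top step of the tower, and we conclude by induction on the dimension.

\subsection{Further directions}

We mention some questions that are not settled here.

\begin{enumerate}
\item We do not compute the rate of growth in case (b). It would be interesting to know it for Fano hypersurfaces on which the virtual counts are not enumerative.
\item In Picard rank 1, the condition $T_0(1)\neq0$ already forces $T_X$ to be semistable. We do not know whether stability can be dropped from Corollary \ref{rank_one}. The quadric cone shows that a \emph{singular} variety of Picard rank 1 can be a tower with two steps.
\item The proof gives no bound on the first $k$ with $T_0(k)\ge2$. It is also analytic, and says nothing in positive characteristic.
\end{enumerate}

\section{Proof of Theorem \ref{main_thm}}

\subsection{Preliminaries}

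Let $(C,p_1,\ldots,p_n)$ be a stable pointed curve. A map $f:C\to X$ is \emph{transverse} if $f^{*}T_X(-\sum p_i)$ is acyclic, that is, has no cohomology. Such a map deforms uniquely with the pointed curve and the points $f(p_i)$. Thus, for \emph{any} stable pointed curve and \emph{any} points $x_i$, the number of transverse maps of a given class with $f(p_i)=x_i$ is at most the corresponding geometric Tevelev degree.

We will often use the following fact \cite[II.3.7]{kollar}. If $C$ is smooth and $H^1(C,f^{*}T_X(-p))=0$ for all $p\in C$, then a general deformation of $f$ avoids any given closed subset of codimension at least 2.

\begin{lem}\label{gluing}
Suppose that $T_0(1)\neq0$. Then, $T_g(k)\ge1$ for $k>2g$, and
\begin{equation*}
T_g(k+k')\ge T_g(k)\,T_0(k').
\end{equation*}
In particular, if $T_0(k')\ge2$ for some $k'$, then the conclusion of Theorem \ref{main_thm}(b) holds for any $1<\Lambda<2^{1/k'}$.
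\end{lem}

\begin{proof}
If $k>2g$, compose a degree $k$ map $C\to\bP^1$ with a balanced map of class $\beta$. The pullback of $T_X$ is $L^{\oplus r}$, where $L$ is a line bundle with $h^0(L)=km+1-g$. The composite is therefore transverse for general $p_i$.

For the inequality, take general data for the two problems, with one target point $x$ in common. Join the two marked points over $x$ by a copy of $\bP^1$ carrying one new marked point. Each pair of solutions defines a map $f$ on the resulting curve, contracting the new component to $x$. A section of $f^{*}T_X(-\sum p_i)$ vanishes on that component, hence at both nodes, hence everywhere. The Euler characteristic is zero, so $f$ is transverse.
\end{proof}

\subsection{Towers have bounded Tevelev degrees}

The proof of the next lemma uses the Hecke modifications that underlie the periodicity in \cite{cmp}.

\begin{lem}\label{sections}
Let $F$ be a cominuscule variety and $C$ a smooth projective curve. There is a constant $c(F,C)$, with $c(F,\bP^1)=1$, for which the following holds. Let $P\to C$ be any bundle with fiber $F$, and let $y_1,\ldots,y_n\in P$ lie over distinct points $p_1,\ldots,p_n$, where $n\ge1$. Then, at most $c(F,C)$ sections through the $y_i$ have a normal bundle $N$ for which $N(-\sum p_i)$ is acyclic.
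\end{lem}

\begin{proof}
Trivialize $P$ over a disc around $p_1$, with coordinate $t$. The point $y_1$ is the origin of a big cell of $F$, and scalar multiplication on this cell extends to an action of $\bC^{*}$ on $F$. Regluing $P$ by $t^{-1}\in\bC^{*}$ gives a new bundle with fiber $F$. Distinct sections through $y_1$ become distinct sections of the new bundle, with $N$ replaced by $N(-p_1)$. Repeating this at each $p_i$, we are reduced to bounding the number of sections with $N$ acyclic.

Let $\fa$ be the direct image of $T_{P/C}$, a bundle of simple Lie algebras on $C$. Then, $P$ is a connected component of the space of parabolic subalgebras in the fibers of $\fa$. A section of $P$ is a subbundle $\fp\subset\fa$ with $\fa/\fp=N$ and with nilradical $N^{\vee}$. Its Levi quotient $\fl$ embeds in $\End(N)$, and is a direct summand because the trace form is non-degenerate on it.

If $N$ is acyclic, then it is semistable of slope $g-1$, so $\fl$ is semistable of slope 0. Hence, $\fa$ lies in a bounded family of vector bundles depending only on $F$ and $C$. The Lie brackets on these bundles are parametrized by a scheme of finite type. So are the pairs $(\fa,\fp)$, since $\fp$ has fixed rank and degree. A section with $H^0(N)=0$ is an isolated point in a fiber of $(\fa,\fp)\mapsto\fa$, and the number of such points in a fiber is bounded.

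If $C=\bP^1$, we reglue only at $p_1,\ldots,p_{n-1}$. A section of the required kind then has $N$ trivial, so $\fl$ and $\fa$ are trivial. The bracket is constant, so $P=F\times\bP^1$. Sections with trivial normal bundle are constant, and only one passes through $y_n$.
\end{proof}

\begin{prop}\label{bounded}
Theorem \ref{main_thm}(a) holds.
\end{prop}

\begin{proof}
Fix a very general curve $C$ of genus $g$, and let $f:C\to X$ be a map counted by $T_g(k)$. By Definition \ref{tower_def}, each divisor in $X\setminus U$ has degree 0 on $\beta$. As $f$ passes through a general point, it avoids these divisors. Transversality shows that $f^{*}T_X$ is semistable of slope $km\ge2g$. For general $x_i$, the map $f$ therefore also avoids the rest of $X\setminus U$.

The determinant of $T_{U_i/U_{i-1}}$, pulled back to $U$, extends to $X$, so its degree on $f$ depends only on the class of $f$. Thus, $f^{*}T_U(-\sum p_j)$ is filtered by the bundles $f^{*}T_{U_i/U_{i-1}}(-\sum p_j)$, each of Euler characteristic 0. A subbundle of Euler characteristic 0 in an acyclic bundle is acyclic, as is the quotient, so all of these bundles are acyclic.

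Let $F_i$ be the fiber of the $i$-th cominuscule bundle. By Lemma \ref{sections}, once the map $C\to U_{i-1}$ is known, there are at most $c(F_i,C)$ choices for the map $C\to U_i$. Hence, $T_g(k)\le\prod_i c(F_i,C)$. In genus 0, this gives $T_0(k)\le1$, and equality holds by Lemma \ref{gluing}.
\end{proof}

\subsection{Interpolation systems}

We now isolate a form of the condition $T_0(k)=1$ that is suited to induction. Let $f_1,\ldots,f_N$ be balanced maps with $f_i(0)=z$, and let $t_1,\ldots,t_N\in\bC$ be distinct. The associated \emph{comb} is the stable map to $\bP^1\times X$ obtained by attaching the maps $(t_i,f_i)$, at $0$, to $\bP^1\times\{z\}$. It is unobstructed, so it is a smooth point of the space of stable maps. We regard maps $\bP^1\to X$ as points of the same space, by taking graphs.

\begin{defn}
An \textbf{interpolation system} of slope $m$ on $X$ is a sequence $S_1,S_2,\ldots$, where $S_k$ is a connected component of the space of balanced maps of slope $km$, such that:
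\begin{enumerate}
\item[(U)] two members of $S_k$ that agree at $km+1$ distinct points are equal, and
\item[(G)] any comb with $f_i\in S_{k_i}$ is a limit of members of $S_{k_1+\cdots+k_N}$.
\end{enumerate}
\end{defn}

Because combs are smooth points, (G) implies that \emph{every} balanced map close enough to such a comb lies in $S_{k_1+\cdots+k_N}$. It also shows that the class of $S_k$ is $k$ times the class of $S_1$, which we continue to denote by $\beta$. Each $S_k$ is stable under reparametrization. Evaluation at any $km+1$ distinct points is \'etale on $S_k$, so by (U) it is an open immersion
\begin{equation}\label{open_imm}
S_k\hookrightarrow X^{km+1}.
\end{equation}

\begin{lem}\label{system_exists}
If $T_0(k)=1$ for all $k$, then the balanced maps of class $k\beta$ form an interpolation system.
\end{lem}

\begin{proof}
These maps are transverse for any $km+1$ marked points, which gives (U). They are therefore parametrized by a non-empty Zariski open subset of $X^{km+1}$, which is connected. Given a comb, mark $k_im$ points on the component carrying $f_i$. The pullback of $T_X$, twisted down by these points, is trivial. It remains trivial on nearby smoothings, which gives (G).
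\end{proof}

From here through \S\ref{tower_section}, we fix an interpolation system on $X$.

Choose distinct points $p_1,\ldots,p_{km}\in\bP^1\setminus\{0\}$ and points $x_1,\ldots,x_{km}\in X$. For $z$ in a Zariski open subset of $X$, there is a unique $f\in S_k$ with $f(0)=z$ and $f(p_j)=x_j$. If this subset is non-empty, we call the family
\begin{equation*}
\Phi(w,z)=\Phi_w(z)=f(w)
\end{equation*}
a \emph{tooth} of level $k$, and say that it is \emph{defined} at these points $z$. Differentiating in $z$ gives an isomorphism
\begin{equation}\label{triv}
D_z\Phi:T_zX\otimes\cO_{\bP^1}\xrightarrow{\ \sim\ } f^{*}T_X\left(-\sum p_j\right).
\end{equation}
For $w\neq p_j$, the map $\Phi_w$ is an open immersion on its domain, so is a birational map of $X$.

The \emph{velocity} of $\Phi$ is the vector field $\xi=\partial_w\Phi(0,\cdot)$. For finite $w\neq p_j$, the field $\xi_w=(\partial_w\Phi_w)\circ\Phi_w^{-1}$ is again the velocity of a tooth, with marked points $p_j-w$. Thus, $\Phi_w$ is the flow of a time-dependent vector field, all of whose values are velocities.

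Let $\fL$ be the Lie algebra of rational vector fields generated by all velocities. Let $\fL_z\subset\fL$ be the subalgebra generated by the velocities of the teeth defined at $z$. Any finite subset of $\fL$ lies in $\fL_z$ for general $z$. The map $S_1\to T_X$ given by $f\mapsto f'(0)$ is a submersion, so $\fL$ spans $T_X$ at the generic point.

\subsection{Grafting}\label{graft_section}

Let $B\subset X$ be an analytic open set, identified with a ball in $\bC^r$. Let $\Phi^1,\ldots,\Phi^N$ be teeth defined on its closure, with levels $k_i$ and velocities $\xi^i$, and put $k=\sum k_i$. Let $D_1,\ldots,D_N\subset\bC$ be disjoint discs of radius $\rho$ with centers $t_i$.

Fix a smooth radial function $\chi:\bC\to[0,1]$, equal to 1 for $|t|\le\frac12$ and compactly supported in $|t|<1$. For $\epsilon_i\in\bC$, put
\begin{equation*}
w_i(t)=\chi\left(\frac{t-t_i}{\rho}\right)\frac{\epsilon_i}{t-t_i}.
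\end{equation*}
We always assume that $2|\epsilon_i|/\rho<|p|$ for each marked point $p$ of $\Phi^i$. Away from $t_i$, we have $\dbar w_i=-\epsilon_i\kappa_i$, where $\dbar=\partial/\partial\overline{t}$. Here, $\kappa_i$ is a smooth function, radial about $t_i$ and supported in the annulus $\rho/2\le|t-t_i|<\rho$. It has size $O(\rho^{-2})$ and integral $\pi$.

The field $\zeta^i(w,z)=(D_z\Phi^i)^{-1}\partial_w\Phi^i$ is holomorphic away from the marked points, and $\zeta^i(0,z)=\xi^i(z)$. Define
\begin{equation}\label{Xi}
\Xi(t,z)=\sum_{i=1}^{N}\epsilon_i\,\kappa_i(t)\,\zeta^i(w_i(t),z).
\end{equation}
We consider the equation $\dbar h=\Xi(t,h)$ for a map $h:\bP^1\to B$ with $h(\infty)=z$. It is equivalent to
\begin{equation}\label{integral_eq}
h=z+\cK(h),\qquad \cK(h)(t)=\frac{1}{\pi}\int_{\bC}\frac{\Xi(t',h(t'))}{t-t'}\,dA(t'),
\end{equation}
whose continuous solutions are smooth by elliptic regularity.

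We work in the H\"older space $\cB=C^{1/2}(\bP^1,\bC^r)$. On bounded functions supported in a fixed disc, the Cauchy transform is a bounded operator to $C^{\alpha}(\bP^1)$ for every $\alpha<1$. It is therefore compact as an operator to $C^{1/2}$. In particular, it takes bounded sequences tending weakly to zero to sequences tending to zero in norm. The map $\cK$ is holomorphic on the open subset of $\cB$ consisting of maps with values in $B$. We call a solution $h$ \emph{non-degenerate} if $1-D\cK(h)$ is invertible.

\begin{lem}\label{graft}
Suppose that all $\epsilon_i$ are non-zero, and that $h$ solves \eqref{integral_eq}. Define $f:\bP^1\to X$ by $f(t)=\Phi^i(w_i(t),h(t))$ on $D_i$, and by $f=h$ elsewhere.
\begin{enumerate}
\item The map $f$ is holomorphic and $f(\infty)=z$. For each marked point $p$ of $\Phi^i$, with image $x$, we have $f(t_i+\epsilon_i/p)=x$.
\item If $h$ is non-degenerate, then $f$ is balanced of slope $km$.
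\item For $z$ in a relatively compact open subset of $B$ and all small $\epsilon=(\epsilon_i)$, possibly with zero entries, \eqref{integral_eq} has a unique solution near the constant map $z$. It is holomorphic in $(z,\epsilon)$. When all $\epsilon_i\neq0$, it gives a map $f\in S_k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|t-t_i|<\rho/2$, both $h$ and $w_i$ are holomorphic, the latter as a map to $\bP^1$. The points $t_i+\epsilon_i/p$ lie in this inner disc. On the rest of $D_i$, the chain rule gives
\begin{equation}\label{chain}
\dbar f=D_z\Phi^i\cdot\left(\dbar h-\Xi(t,h)\right).
\end{equation}
This proves (1).

Let $\Gamma$ be the divisor formed by the $km$ points $t_i+\epsilon_i/p$. By \eqref{triv}, the maps $D_z\Phi^i(w_i(t),h(t))$, extended by the identity outside the discs, give a smooth trivialization of $f^{*}T_X(-\Gamma)$. This bundle therefore has degree 0. Differentiating \eqref{chain} with respect to $h$ shows that its holomorphic sections correspond to the solutions of the linearized equation. If $h$ is non-degenerate, no non-zero section vanishes at $\infty$, so the bundle is holomorphically trivial. This proves (2).

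The operator $\cK$ is holomorphic in $\epsilon$ and vanishes at $\epsilon=0$. The implicit function theorem gives the solution in (3), and shows that it is non-degenerate. As $\epsilon\to0$, we have $h\to z$ uniformly. On the $i$-th inner disc, $f=\Phi^i(w,h(t))$ with $w(t-t_i)=\epsilon_i$. The graph of $f$ therefore converges to the comb formed by the maps $\Phi^i(\cdot,z)$, and (G) applies.
\end{proof}

For a ball $B$, let $\cA(B)$ be the closure, under locally uniform convergence, of the linear span of the velocities of the teeth defined on $B$.

\begin{lem}\label{bracket}
Each element of $\fL_z$ lies in $\cA(B)$ for all sufficiently small balls $B$ around $z$.
\end{lem}

\begin{proof}
It suffices to show that $[\cA(B),\cA(B)]\subset\cA(B')$ for any ball $B'$ relatively compact in $B$. By continuity and bilinearity, we need only consider the bracket of two velocities $\xi^1,\xi^2$.

Apply Lemma \ref{graft}(3) with $N=2$ and $z\in B'$. For small non-zero $\epsilon_1,\epsilon_2$, the resulting maps, written in the coordinate $w=1/t$, belong to a tooth defined on $B'$. Its velocity is
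\begin{equation*}
\xi_\epsilon(z)=\lim_{t\to\infty}t\,(h(t)-z)=\frac{1}{\pi}\int_{\bC}\Xi(t,h(t))\,dA(t),
\end{equation*}
which is holomorphic in $\epsilon$ near 0.

When $\epsilon_1=0$, the mean value property gives
\begin{equation*}
h(t)=z+\frac{\epsilon_2\,\xi^2(z)}{t-t_2}+O(\epsilon_2^2)
\end{equation*}
outside $D_2$, and similarly with the indices exchanged. Applying the mean value property again, we find that the coefficient of $\epsilon_1\epsilon_2$ in $\xi_\epsilon$ is
\begin{equation*}
\frac{D\xi^1\cdot\xi^2}{t_1-t_2}+\frac{D\xi^2\cdot\xi^1}{t_2-t_1}=\frac{[\xi^1,\xi^2]}{t_2-t_1}.
\end{equation*}
This coefficient is a Cauchy integral of $\xi_\epsilon$ over a small torus, so it lies in $\cA(B')$.
\end{proof}

\subsection{Producing two solutions}

Suppose that $r\ge2$. Let $B_R$ be the ball of radius $R$ about 0 in $\bC^r$, and put
\begin{equation*}
a=u_2^2\,\frac{\partial}{\partial u_1},\qquad b=u_1\,\frac{\partial}{\partial u_2}.
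\end{equation*}

\begin{prop}\label{key}
There exist $R,\delta>0$ with the following property. Under any biholomorphic identification of $B_R$ with an open subset of $X$, there are no $a',b'\in\cA(B_R)$ such that $|a'-a|<\delta$ and $|b'-b|<\delta$ on $B_R$.
\end{prop}

\begin{proof}
\emph{Step 1: a model equation.} Let $\Delta_0,\Delta_1\subset\bC$ be the discs of radius $\frac13$ about $0$ and $1$. Let $\mu_0,\mu_1$ be 9 times their characteristic functions, so that each has integral $\pi$. For $c\in[0,1]$, consider
\begin{equation}\label{model}
\dbar h=c\,\bigl(\mu_0(t)\,a(h)+\mu_1(t)\,b(h)\bigr),\qquad h(\infty)=(0,y,0,\ldots,0).
\end{equation}
Let $\cK_c$ be the corresponding integral operator, as in \eqref{integral_eq}.

The components $h_3,\ldots,h_r$ of a solution vanish. The component $h_1$ is holomorphic outside $\Delta_0$, and $h_2$ is holomorphic outside $\Delta_1$. Writing $\lambda=h_2(0)$, the mean value property gives
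\begin{equation*}
h_1(t)=\frac{c\lambda^2}{t}\quad(t\notin\Delta_0),\qquad h_2(t)=y+\frac{c^2\lambda^2}{t-1}\quad(t\notin\Delta_1).
\end{equation*}
These formulas determine the right hand side of \eqref{model}, and hence $h$ everywhere. The solutions therefore correspond to the roots $\lambda$ of
\begin{equation*}
\lambda+c^2\lambda^2=y.
\end{equation*}
The same calculation for the linearized equation shows that a solution is non-degenerate if $1+2c^2\lambda\neq0$.

Choose a path $(c(\sigma),\lambda(\sigma))$, for $\sigma\in[0,2]$, as follows. For $\sigma\le1$, take $(\sigma,0)$. For $\sigma\ge1$, keep $c=1$ and move $\lambda$ from $0$ to $-1$ in $\bC\setminus\{-\frac12\}$. With $y=\lambda+c^2\lambda^2$, we obtain a path $h^\sigma$ of non-degenerate solutions. The solutions $h^1$ and $h^2$ both have $c=1$ and $h(\infty)=0$, but they differ at $t=2$. Take $R$ so large that all $h^\sigma$ have values in $B_{R/4}$.

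\emph{Step 2: stability.} Let $\Omega\subset\cB$ be a bounded open neighborhood of this compact path, consisting of maps with values in $B_{R/3}$. By Cauchy's estimates and the implicit function theorem, there is $\delta'>0$ with the following property. Let $\cK'_c:\Omega\to\cB$ be a continuous family of holomorphic maps, within $\delta'$ of $\cK_c$ uniformly on $\Omega$. Then, the equations
\begin{equation*}
h=h^\sigma(\infty)+\cK'_{c(\sigma)}(h)
\end{equation*}
have a continuous path of non-degenerate solutions $\wt{h}^\sigma$, and $\wt{h}^1(2)\neq\wt{h}^2(2)$.

Choose $\delta$ so that changing $a$ and $b$ by at most $2\delta$ on $B_{R/2}$ changes $\cK_c$ by less than $\delta'/2$.

\emph{Step 3: realization by teeth.} Suppose that $a',b'$ exist. After restricting to $B=B_{R/2}$ and changing them by less than $\delta$, we may assume that
\begin{equation*}
a'=\sum_{j=1}^{M}\alpha_{0j}\,\xi^j,\qquad b'=\sum_{j=1}^{M}\alpha_{1j}\,\xi^j,
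\end{equation*}
where the $\xi^j$ are the velocities of teeth $\Phi^j$ defined on $B_R$.

Tile $\bC$ by squares of side $\ell$. In each square contained in $\Delta_\nu$, where $\nu=0,1$, place $M$ disjoint discs of radius $\rho=\ell/(3M)$. On the $j$-th disc, graft the tooth $\Phi^j$ with parameter
\begin{equation*}
\epsilon=9c\,\alpha_{\nu j}\,\ell^2/\pi,
\end{equation*}
omitting the disc if $\alpha_{\nu j}=0$. As $\epsilon/\rho=O(\ell)$, this is allowed for small $\ell$. Let $\Xi_{\ell,c}$ be the function \eqref{Xi}, and $\cK_{\ell,c}$ its integral operator.

Since $\epsilon/\rho^2=O(1)$, the functions $\Xi_{\ell,c}$ are uniformly bounded on $\bC\times B$. They are thus uniformly Lipschitz in $z\in B_{R/3}$. Since $w_i=O(\ell)$ on the annuli, the average of $\Xi_{\ell,c}(\cdot,z)$ over a square in $\Delta_0$ is $9c\,a'(z)+O(\ell)$, and similarly for $\Delta_1$ and $b'$. It follows that
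\begin{equation*}
\Xi_{\ell,c}(t,h(t))-c\,\bigl(\mu_0(t)\,a'(h(t))+\mu_1(t)\,b'(h(t))\bigr)
\end{equation*}
tends weakly to zero along any sequence of triples $(\ell,c,h)$ in which $\ell\to0$ and the maps $h\in\Omega$ converge uniformly. Its Cauchy transform then tends to zero in $\cB$. Every sequence in $\Omega$ has a uniformly convergent subsequence. Hence, for small $\ell$, the operator $\cK_{\ell,c}$ is within $\delta'$ of $\cK_c$ on $\Omega$, for all $c\in[0,1]$.

Fix such an $\ell$, and let $k$ be the sum of the levels of the grafted teeth. Step 2 and Lemma \ref{graft} give a continuous path of balanced maps $f^\sigma$ of slope $km$, for $\sigma\in(0,2]$. As $\wt{h}^0=0$, Lemma \ref{graft}(3) shows that $f^\sigma\in S_k$ for small $\sigma$. Since $S_k$ is a connected component, this holds for all $\sigma$. The maps $f^1$ and $f^2$ agree at $\infty$ and at the $km$ points of Lemma \ref{graft}(1), but they differ at $t=2$. This contradicts (U).
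\end{proof}

We combine this with the following classical theorem.

\begin{thm}\cite{cartan,kn,ss}\label{cartan_thm}
Let $\fg=\bigoplus_{j\ge-1}\fg_j$ be a graded Lie algebra of polynomial vector fields on $\bC^s$, where $\fg_j$ has coefficients of degree $j+1$. Suppose that $\fg$ contains all constant fields and that $\fg_0$ acts irreducibly on $\bC^s$. Then, one of the following holds:
\begin{enumerate}
\item[(i)] $\fg=\fg_{-1}\oplus\fg_0$;
\item[(ii)] $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ is simple, and $\fg_0\oplus\fg_1$ is the parabolic subalgebra of a cominuscule variety;
\item[(iii)] $\fg$ is infinite-dimensional. If $s\ge2$, it contains a simple Lie algebra $\fs$, which consists either of all divergence-free polynomial fields, or of all Hamiltonian polynomial fields for a constant symplectic form.
\end{enumerate}
In cases (i) and (ii), we have $\dim\fg\le s(s+2)$.
\end{thm}

A Lie algebra of germs of vector fields at a point is \emph{transitive} if its values span the tangent space. Its \emph{linear isotropy} consists of the linear parts of the elements vanishing at the point.

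\begin{cor}\label{finite_type}
Let $\pi:X\dashrightarrow Y$ be smooth of relative dimension $s\ge2$ at $z$, and suppose that every element of $\fL$ descends to $Y$. Let $\fh^z$ be the Lie algebra of germs at $z$, on the fiber of $\pi$, of those elements of $\fL_z$ that are tangent to this fiber. If $\fh^z$ is transitive with irreducible linear isotropy, then $\dim\fh^z\le s(s+2)$.
\end{cor}

\begin{proof}
Let $\fg$ be the graded Lie algebra of lowest order terms of elements of $\fh^z$. We must exclude case (iii) of Theorem \ref{cartan_thm}, so assume that it holds. Take coordinates $(u,v)$ centered at $z$ in which $\pi(u,v)=v$.

An element of $\fL_z$ tangent to the fiber descends to a field on $Y$ vanishing at $v=0$. Those for which this field vanishes to order at least 2 form an ideal of finite codimension. Its image in $\fh^z$ is non-zero, and gives a non-zero ideal of $\fg$. Bracketing repeatedly with constant fields, we see that the latter ideal contains a non-zero constant field. It therefore contains $\fs$.

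After a linear change of the coordinates $u$, we have $a,b\in\fs$. We thus obtain $a',b'\in\fL_z$, whose $v$-components are $O(|v|^2)$ and whose $u$-components are
\begin{equation*}
a(u)+O(|u|^3+|v|)\qquad\text{and}\qquad b(u)+O(|u|^2+|v|).
\end{equation*}
Substitute $(u,v)=(\nu\wt{u},\nu^3\wt{v})$ and let $\nu\to0$. In the coordinates $(\wt{u},\wt{v})$, we have $\nu^{-1}a'\to a$ and $b'\to b$ uniformly on $B_R$. By Lemma \ref{bracket}, these fields lie in $\cA(B_R)$ for small $\nu$. This contradicts Proposition \ref{key}.
\end{proof}

\subsection{A minimal invariant fibration}

Let $\cF\subset T_X$ be a non-zero saturated subsheaf that is generically stable under bracketing with $\fL$, and whose rank $s$ is as small as possible. We allow $\cF=T_X$. Outside a subset of codimension at least 2, $\cF$ is a subbundle, so it is a subbundle along a general member of each $S_k$.

\begin{lem}\label{fibration}
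For general $f\in S_k$, we have $f^{*}\cF\cong\cO(km)^{\oplus s}$. Moreover, $\cF$ is the relative tangent sheaf of a dominant rational map $\pi:X\dashrightarrow Y$ with irreducible general fiber. The maps $\Phi_w$ and the elements of $\fL$ descend to $Y$.
\end{lem}

\begin{proof}
The flow $\Phi_w$ preserves $\cF$ for small $w$, and hence for all $w\neq p_j$ by analytic continuation. Thus, \eqref{triv} identifies $\cF_z\otimes\cO$ with $f^{*}\cF(-\sum p_j)$. This proves the first claim.

Choose a tooth containing such an $f$, with $p_1\neq\infty$, and consider the rational map
\begin{equation*}
\psi:X\dashrightarrow T_{x_1}X,\qquad\psi(z)=\partial_w\Phi(p_1,z).
\end{equation*}
Its differential is the fiber of \eqref{triv} at $p_1$, so it is an isomorphism taking $\cF_z$ to $\cF_{x_1}$. Hence, $\cF$ is the kernel of the differential of the rational map $X\dashrightarrow T_{x_1}X/\cF_{x_1}$.

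The field $K\subset\bC(X)$ of functions killed by $\cF$ therefore has transcendence degree $r-s$. It is algebraically closed in $\bC(X)$, and it is preserved by the $\Phi_w$ and by $\fL$. Take $Y$ with function field $K$.
\end{proof}

Lift $\fL$ to the frame bundle of $\cF$. Over a dense open subset of $X$, the lifts span a $\GL_s$-invariant involutive distribution of constant rank, which maps onto $T_X$. Choose a finite-dimensional subspace $\fL^0\subset\fL$ spanning this distribution. For general $z$, its vertical part is a Lie algebra $\fg_0(z)\subset\mathfrak{gl}(\cF_z)$. It consists of the linear parts, along the fiber of $\pi$, of the elements of $\fL^0$ vanishing at $z$.

\begin{lem}\label{irreducible}
For general $z$, the Lie algebra $\fg_0(z)$ is irreducible and contains the identity.
\end{lem}

\begin{proof}
By the Frobenius theorem, a leaf of the distribution is locally a reduction of the frame bundle to the connected group with Lie algebra $\fg_0(z)$. Thus, a subspace of $\cF_z$, or an element of $\det\cF_z$, that is fixed by $\fg_0(z)$ extends to an $\fL$-invariant holomorphic field of such objects on a ball $B$ around $z$.

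Let $S_{1,z}$ be the set of $f\in S_1$ with $f(0)=z$. Those $f$ that map the closed unit disc into $B$ form a non-empty analytic open subset. For such an $f$, choose any marked points $p_j$ outside the disc, and let $\Phi$ be the tooth containing $f$. For $|w|\le1$, the flow $\Phi_w$ preserves our invariant field along $f$. Under a fixed isomorphism $f^{*}T_X\cong T_zX\otimes\cO(m\cdot\infty)$, equal to the identity at 0, we have
\begin{equation}\label{transport}
D_z\Phi_w=\prod_{j=1}^{m}(1-w/p_j).
\end{equation}
This scalar depends on the $p_j$. Hence, no non-zero element of $\det\cF_z$ is invariant, and $\fg_0(z)\not\subset\mathfrak{sl}(\cF_z)$.

Now let $W\subset\cF_z$ be an invariant subspace. By \eqref{transport}, its image under $D_z\Phi_1$ does not depend on the $p_j$. This defines a morphism from $S_{1,z}$ to the Grassmann bundle of $T_X$. On a non-empty analytic open subset, the morphism factors through the evaluation $f\mapsto f(1)$. By \eqref{open_imm}, $S_{1,z}$ is irreducible, and this evaluation is smooth with irreducible fibers. The morphism therefore factors through it everywhere.

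It follows that the invariant field of subspaces extending $W$ is algebraic and single-valued, so defines an $\fL$-invariant subsheaf of $\cF$. By minimality, $W=0$ or $W=\cF_z$. Finally, an irreducible linear Lie algebra is either semisimple or the sum of a semisimple algebra and the scalars. As $\fg_0(z)$ is not traceless, it contains the identity.
\end{proof}

Let $\fh$ be the set of $K$-linear combinations of elements of $\fL$ that are tangent to the fibers of $\pi$. It is a Lie algebra over $K$, and $[\fL,\fh]\subset\fh$.

\begin{prop}\label{h_finite}
The Lie algebra $\fh$ has finite dimension over $K$. Let $\fh_y$ be its specialization to a general fiber $X_y$. In suitable coordinates at a general point of $X_y$, the algebra $\fh_y$ is graded, contains the Euler field, and is of type (i) or (ii) in Theorem \ref{cartan_thm}.
\end{prop}

\begin{proof}
Suppose first that $s\ge2$. For general $z$, we have $\fL^0\subset\fL_z$. Thus, the algebra $\fh^z$ of Corollary \ref{finite_type} is transitive, and its linear isotropy contains $\fg_0(z)$. Its dimension is therefore at most $s(s+2)$. Any finite set of $K$-independent elements of $\fh$ restricts, for general $z$, to a set of $\bC$-independent elements of $\fh^z$. Hence, $\dim_K\fh\le s(s+2)$.

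Suppose now that $s=1$, and let $Z$ be the smooth projective curve over $K$ with function field $\bC(X)$. A tooth defines an automorphism of $\bC(X)(w)$ preserving $K(w)$, which permutes the local rings of $Z_{K(w)}$. The derivation $\partial_w$ preserves each of these rings. So does its conjugate $\partial_w+\xi_w$, and hence so does $\xi_w$. If $A$ is the ring of an affine open subset of $Z$, it follows that $\xi_w(A)\subset A\otimes_KK(w)$. Setting $w=0$ gives $\xi(A)\subset A$. Thus, $\fh\subset H^0(Z,T_{Z/K})$, which has finite dimension.

In either case, choose elements of $\fL^0$ whose images on $Y$ form a $K$-basis of the rational vector fields. Subtracting $K$-combinations of them from a basis of $\fL^0$ gives elements of $\fh$. It follows that, for general $y$, each element of $\fL^0$ tangent to $X_y$ restricts to an element of $\fh_y$. So $\fh_y$ is transitive at a general point $z\in X_y$, and its linear isotropy contains $\fg_0(z)$.

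By Lemma \ref{irreducible}, some element of $\fh_y$ vanishes at $z$ and has the identity as its linear part. By Poincar\'e's linearization theorem, it is the Euler field in suitable coordinates. A finite-dimensional Lie algebra of germs containing the Euler field is polynomial and graded, so Theorem \ref{cartan_thm} applies.
\end{proof}

\subsection{Construction of the tower}\label{tower_section}

Fix a $K$-basis $\eta_1,\ldots,\eta_M$ of $\fh$. By Proposition \ref{h_finite}, the 2-jets of the $\eta_j$ along the fibers of $\pi$ are independent at a general point. Let $G$ be the group of birational maps of $X$ that preserve both $K$ and $\fh$. Let $X^\circ\subset X$ be the open subset swept out by the members of $S_1$.

\begin{lem}\label{moving}
For any tooth $\Phi$, we have $\Phi_w\in G$ for all small $w$. Given finitely many points of $X^\circ$ and a dense open subset $V\subset X$, some element of $G$ is a local isomorphism at each of these points and takes all of them into $V$.
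\end{lem}

\begin{proof}
Write $[\xi_w,\eta_i]=\sum_j a_{ij}(w)\eta_j$, with $a_{ij}(w)\in K$. By Cramer's rule applied to the 2-jets, the $a_{ij}$ are holomorphic near $(0,z)\in\bC\times X$, for general $z$. The fields $\Phi_w^{*}\eta_i$ therefore satisfy a linear differential equation in $w$ whose coefficients are constant on the fibers of $\pi$. It follows that, near $z$, they are combinations of the $\eta_j$ with coefficients constant on the fibers. These coefficients are rational, again by Cramer's rule, so they lie in $K$.

For the second claim, fix marked points $p_1,\ldots,p_m$, and let $z\in X^\circ$. Consider the pairs $(x,w)\in X^m\times\bC$ for which the corresponding tooth of level 1 is defined at $z$, and $\Phi_w(z)\in V$. By \eqref{open_imm}, they form a non-empty Zariski open set. We take a pair in the intersection of finitely many such sets, first choosing $x$ general and then $w$ small.
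\end{proof}

\begin{prop}\label{generic_bundle}
There exist a smooth variety $V_Y$ with function field $K$, a cominuscule bundle $P\to V_Y$, and a dense open subset $V\subset X^\circ$ that embeds in $P$ as an open subset over $V_Y$, with the following property. If $\gamma\in G$ is a local isomorphism at $z\in V$ and $\gamma(z)\in V$, then $\gamma$ extends to an isomorphism between the restrictions of $P$ to neighborhoods of $\pi(z)$ and $\pi(\gamma(z))$.
\end{prop}

\begin{proof}
Over a small open subset $V_Y\subset Y$, the $\eta_j$ span a bundle $\cH$ of Lie algebras with fibers $\fh_y$. Let $\theta$ be the rational map from $X$ to the Grassmann bundle of $\cH$ that sends $z\in X_y$ to the subalgebra of $\fh_y$ vanishing at $z$. It is equivariant for the infinitesimal action of $\fh_y$. The subalgebra $\theta(z)$ contains the Euler field at $z$, so it is its own normalizer. Thus, $\theta$ maps $X_y$ dominantly, and generically \'etale, to an orbit $O_y$ of the adjoint group of $\fh_y$.

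In case (ii), $O_y$ is a cominuscule variety. In case (i), it is a torsor under the vector space $\fg_{-1}$, which is the unique minimal ideal of $\fh_y$. In both cases, $O_y$ is the open orbit in the closure of $\theta(X_y)$. After shrinking $V_Y$, the $O_y$ therefore form either a cominuscule bundle or an affine bundle. Let $P$ be this bundle in the first case, and its projective completion in the second. The group $G$ acts birationally on $P$, and $\theta$ is $G$-equivariant.

We claim that $\theta:X\dashrightarrow P$ is birational. Choose a tooth for which $\theta$ is defined and \'etale at $x_1$. Let $z,z'$ be two points in a general fiber of $\theta$. By Lemma \ref{moving} and equivariance, $\theta(\Phi_w(z))=\theta(\Phi_w(z'))$ for small $w$, and hence identically in $w$. Both curves pass through $x_1$ at $w=p_1$, and $\theta$ is injective near $x_1$ in the analytic topology. The two curves therefore coincide, so $z=z'$.

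Choose $V\subset X^\circ$ on which $\theta$ is an open immersion and the $\eta_j$ are regular, with independent 2-jets along the fibers. For $z\in V$, the local ring of $V_Y$ at $\pi(z)$ is $K\cap\cO_{X,z}$. By Cramer's rule, the stalk of $\cH$ at $\pi(z)$ consists of the elements of $\fh$ that are regular at $z$. An element $\gamma$ as in the statement therefore identifies these local rings and stalks with those at $\pi(\gamma(z))$. It thus identifies the bundles $P$ near the two points.
\end{proof}

The curves in $S_k$ need not lie in $V$. To extend the bundle, we glue it to a translate, as in Weil's construction of algebraic groups.

\begin{prop}\label{one_step}
We may take $Y$ to be smooth and projective, in such a way that some open subset $U\subset X$ contains the general member of each $S_k$ and embeds, over $Y$, as an open subset of a cominuscule bundle over an open subset $U_Y\subset Y$.
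\end{prop}

\begin{proof}
Consider the finitely many prime divisors in $X\setminus V$ that have positive degree on $\beta$. Each meets $X^\circ$. By Lemma \ref{moving}, there is $\gamma\in G$ that is a local isomorphism at a point of $X^\circ$ on each of them, and takes these points into $V$. Let $V'\subset X^\circ$ be the open set on which $\gamma$ is a local isomorphism with values in $V$, and put $U=V\cup V'$. Every divisor in $X\setminus U$ has degree 0 on $\beta$, so $U$ contains the general member of each $S_k$.

By Proposition \ref{generic_bundle}, $\gamma$ identifies $\pi(V\cap V')$ with $\pi(\gamma(V\cap V'))$, together with the restrictions of $P$ to these sets. Glue $\pi(V)$ to $\pi(\gamma(V'))$ along this identification. We obtain a smooth scheme $U_Y$ and a cominuscule bundle $\wt{P}\to U_Y$. The resulting morphism $U\to\wt{P}$ is birational and a local isomorphism, so it is an open immersion. The map $U\to U_Y$ is smooth and surjective, with irreducible fibers.

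We check that $U_Y$ is separated. Let $y,y'\in U_Y$ be centers of the same valuation of $K$, and let $z,z'\in U$ be the generic points of their fibers. Applying Lemma \ref{moving} to closed points in the closures of $z$ and $z'$, we find $\gamma'\in G$ that is a local isomorphism at both points and takes them into $V$. It identifies $\cO_{U_Y,y}=K\cap\cO_{X,z}$ with the local ring of $V_Y$ at $\pi(\gamma'(z))$, and similarly for $y'$. As $V_Y$ is separated, $\gamma'(z)$ and $\gamma'(z')$ lie in the same fiber of $V\to V_Y$. Each is the generic point of this irreducible fiber. Hence, $z=z'$ and $y=y'$.

By Chow's lemma, $U_Y$ becomes quasi-projective after removing a closed subset of codimension at least 2. It is then an open subset of a smooth projective variety $Y$. The preimage of the removed subset in $U$ also has codimension at least 2, so the general member of $S_k$ avoids it.
\end{proof}

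\begin{lem}\label{descend}
If $\dim Y>0$, then $Y$ carries an interpolation system $(S^Y_k)$ of slope $m$, such that $\pi\circ f$ is a general member of $S_k^Y$ for general $f\in S_k$.
\end{lem}

\begin{proof}
Let $S_k'\subset S_k$ be the dense open subset of maps with image in $U$ and with $f^{*}\cF\cong\cO(km)^{\oplus s}$. For $f\in S_k'$, the map $\pi\circ f$ is balanced of slope $km$. Since $H^1(f^{*}\cF)=0$, the morphism $f\mapsto\pi\circ f$ is smooth. Its image is therefore a dense open subset of a component $S_k^Y$ of the space of balanced maps to $Y$.

Suppose that two distinct members of $S_k^Y$ take the same values $y_0,\ldots,y_{km}$ at $km+1$ points. Evaluation is \'etale, so after perturbing the $y_j$ we may assume that both lift to $S_k'$. For each of the two maps, evaluation is an \'etale morphism from its space of lifts to the irreducible variety $\prod_jU_{y_j}$. The two images meet, which contradicts (U) for $X$. This proves (U) for $Y$.

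For (G), fix the points $t_i$ and the levels $k_i$, and put $k=\sum k_i$. By (U), the corresponding combs in $Y$ are parametrized by an open subset of a power of $Y$. They form a connected family of smooth points of the space of stable maps, so it is enough to show that one of them is a limit of members of $S_k^Y$. Take a comb in $U$, formed by members of the $S'_{k_i}$ through a general point. It is a limit of members of $S_k'$, and we project to $Y$.
\end{proof}

\begin{prop}\label{system_tower}
If $X$ carries an interpolation system of slope $m$, then $(X,\beta)$ is a cominuscule tower, and the map $f$ in Definition \ref{tower_def} may be taken to be a general member of $S_1$.
\end{prop}

\begin{proof}
We use induction on $r$. If $Y$ is a point, the claim is Proposition \ref{one_step}. Otherwise, Lemma \ref{descend} and the inductive hypothesis give a tower $U'\subset Y$ containing $\pi\circ f$, for general $f\in S_1$. Replace $U'$ by $U'\cap U_Y$, and $U$ by the preimage of this set. Then, $U\to U'$ is one more step of the tower. It satisfies condition (2) of Definition \ref{tower_def} by Lemma \ref{fibration}.
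\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main_thm}]
Part (a) is Proposition \ref{bounded}. For (b), Lemma \ref{gluing} gives $T_0(k)\ge1$ for all $k$. If equality held for all $k$, then $(X,\beta)$ would be a cominuscule tower, by Lemma \ref{system_exists} and Proposition \ref{system_tower}. Hence, $T_0(k)\ge2$ for some $k$, and Lemma \ref{gluing} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank_one}]
Theorem \ref{comin_thm} shows that (1) implies (2), and (2) implies (3) with $g=0$. If (3) holds, then $(X,\beta)$ is a cominuscule tower by Theorem \ref{main_thm}. If the tower had more than one step, then $T_{U_l/U_{l-1}}$ would extend to a subsheaf of $T_X$ of smaller rank and the same slope, contradicting stability. Thus, $U$ is an open subset of a cominuscule variety $F$.

Both $X$ and $F$ are Fano of Picard rank 1, and $U$ contains a complete curve. The complement of $U$ therefore has codimension at least 2 in both. It follows that $X$ and $F$ have the same anticanonical ring, so $X\cong F$.
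\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
A tower of dimension 2 is an open subset either of $\bP^2$ or of a Hirzebruch surface $\bF_j\to\bP^1$, and the curve in Definition \ref{tower_def} is balanced. In the second case, condition (2) says that $T_{\bF_j/\bP^1}$ and the pullback of $T_{\bP^1}$ have the same degree on the curve. Both have degree 4 on the anticanonical class, so this holds exactly when the class of the curve is proportional to the anticanonical class. The class of a balanced curve is nef, which forces $j\le2$. Now apply Theorem \ref{main_thm}.
\end{proof}

\end{document}
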